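\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\bp}{\bar p}
\newcommand{\bq}{\bar q}
\newcommand{\br}{\bar r}

\title{Counting Monotone Paths in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the largest number of monotone paths
on a simple $3$-polytope with $2n$ vertices. It is $\Theta(\lambda^n)$, where
$\lambda=1.630158\ldots$ comes from a doubly exponential recursion, and for
every $n$ it is attained by a polytope that arises from a tetrahedron by
vertex cuts. This disproves the conjecture of Athanasiadis, De Loera and Zhang
that the maximum is the Fibonacci number $F_{n+2}$ plus one, and it closes the
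gap between the previous bounds $\Omega(1.6180^n)$ and $O(1.6779^n)$. The
maximum is the same for all $3$-edge-connected cubic acyclic graphs. Of two
conjectures by Cl\'ement and Guyer on graphs of lower connectivity, we prove
one and correct the other by a factor of $49/48$.
\end{abstract}

\section{Introduction}

There is more than one reason to count the monotone paths on a convex polytope.
They are the runs that the simplex algorithm can produce if the pivot rule is
left open. The coherent ones among them are the vertices of the monotone path
polytope of Billera \& Sturmfels~\cite{BS}. And their number is one of the most
basic invariants of an oriented polytope graph.

The setting is as follows. Let $P$ be a polytope, and let $\varphi$ be a linear
functional that is not constant on any edge of~$P$. Directing each edge towards
its lower end gives an acyclic graph with one source $v_{\max}$ and one
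sink~$v_{\min}$. A \emph{monotone path} is a directed path from $v_{\max}$
to~$v_{\min}$.

Athanasiadis, De Loera \& Zhang~\cite{ADZ} found the smallest and the largest
number of monotone paths on a $3$-polytope with a given number of vertices.
They left the maximum open for \emph{simple} $3$-polytopes, that is, for
non-degenerate linear programs in three variables. For $n\ge2$ let $M(n)$ be
the largest number of monotone paths on a simple $3$-polytope with $2n$
vertices. The wedge over an $(n+1)$-gon shows that $M(n)\ge F_{n+2}+1$, where
$F_1=F_2=1,F_3=2,\dots$ are the Fibonacci numbers. Conjecture~4.6 of~\cite{ADZ}
asserts that this is an equality, while the upper bound proved there is
$O(2.619^n)$. (See also \cite[Chap.~5]{Kon}.) Cl\'ement \& Guyer~\cite{CG}
lowered the upper bound to $O(1.6779^n)$ with the help of a computer. Their
bound holds for all $3$-edge-connected cubic acyclic graphs with one source and
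one sink, and they extended the conjecture to this class.

In this paper we show that the conjecture is false, and we find the true order
of~$M(n)$. To state the result, define
\begin{equation}\label{eq:pq}
p_0=q_0=1,\qquad p_{j+1}=p_j^3+q_j^2,\qquad q_{j+1}=p_jq_j ,
\end{equation}
so that $p_j=1,2,9,733,\dots$ and $q_j=1,1,2,18,\dots$, and put
\[
\lambda\ :=\ \lim_{j\to\infty}p_j^{\,2/3^j}\ =\ 1.630158\ldots
\]
Our main result, proved in Section~\ref{sec:main}, is that for all $n\ge2$
\[
0.55\,\lambda^n\ \ <\ \ M(n)\ \ \le\ \ 2\lambda^{n-1}+1 .
\]
Thus the growth rate of $M(n)$ is $\lambda$, and not the golden ratio
$1.618033\ldots$ We also express $M(n)$ exactly, for each~$n$, as a maximum
over ternary trees. A concrete counterexample to the conjecture is obtained
from a triangular prism by cutting off all vertices, and then all vertices
again. For a suitable realization this polytope has $537614$ monotone paths,
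whereas the conjecture allows $514230$.

Our argument resembles in part the one that Kaibel, Mechtel, Sharir \& Ziegler~\cite{KMSZ}
developed for a different quantity, the expected length of a random edge path
on a simple $3$-polytope. For their lower bound, a configuration produced by
vertex cuts is substituted for the vertices of a backbone. Their upper bound is
a linear inequality with undetermined coefficients, proved by induction through
a list of local cases, the worst of which are excluded by $3$-connectivity. Two
features make the bounds meet in our problem. First, we substitute
configurations into each other to unbounded depth. (Edges on many scales have
been used before for monotone paths in plane triangulations~\cite{DLST}.)
Second, our induction carries all choices of the coefficients along at once.
This amounts to exhibiting an invariant convex set, a device that
Rote~\cite{Rote} used to count dominating sets in trees.

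In Section~\ref{sec:other} we turn to cubic acyclic graphs that need not come
from polytopes. There we decide the three conjectured entries in the table of
Cl\'ement \& Guyer \cite[Table~1]{CG}.

\section{Basics}\label{sec:basics}

A \emph{network} is an acyclic directed graph, possibly with parallel edges,
that has exactly one source and one sink. We write $\pi(G)$ for the number of
directed paths from the source to the sink of~$G$. The oriented graph of a
simple $3$-polytope is a cubic network, and it is $3$-edge-connected by
Balinski's theorem \cite[Lect.~3]{Zie}.

A \emph{diagram} $D$ is a perfect matching on the points $1,\dots,2n$. Its
pairs $(a,b)$, $a<b$, are the \emph{chords}, and the two points of a chord are
\emph{partners}. Two chords $(a,b)$ and $(a',b')$ are \emph{disjoint} if the
intervals $[a,b]$ and $[a',b']$ are. Let $Z(D)$ be the number of sets of
pairwise disjoint chords, including the empty set. An interval of points is
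\emph{closed} if it contains the partner of each of its points. The diagram is
\emph{connected} if no non-empty proper interval is closed. The cubic network
$G(D)$ consists of the path $1\to2\to\dots\to2n$, the chords, and one more edge
$(1,2n)$. Every directed path from $1$ to $2n$ other than this last edge is
determined by the chords that it uses, so
\[
\pi(G(D))\ =\ Z(D)+1 .
\]

A \emph{configuration} is a row of points, one of which is \emph{marked} while
the others are matched by chords, that can be built by the following two rules.
A single marked point $\bullet$ is a configuration. If $A,X,B$ are
configurations, then so is $[A,X,B]$: write down $A$, then $X$, then the mirror
image of~$B$, join the marked points of $A$ and $B$ by a new chord, and keep
the mark of~$X$. By induction, mirror images of configurations are
configurations.

Let $|A|$ be the number of points of~$A$. Let $p(A)$ count the sets of pairwise
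disjoint chords in~$A$, and let $q(A)$ count those that lie entirely to the
left of the mark. Then $p(\bullet)=q(\bullet)=1$ and
\begin{equation}\label{eq:rec}
\begin{aligned}
p([A,X,B])\ &=\ p(A)\,p(X)\,p(B)+q(A)\,q(B),\\
q([A,X,B])\ &=\ p(A)\,q(X),
\end{aligned}
\end{equation}
where the term $q(A)q(B)$ counts the sets that contain the new chord. If we
omit $X$, we get a diagram $\langle A,B\rangle$ with
\begin{equation}\label{eq:join}
Z(\langle A,B\rangle)\ =\ p(A)\,p(B)+q(A)\,q(B).
\end{equation}

To \emph{expand} a point means to replace it by three consecutive points, where
the outer two form a new chord and the middle one takes over the old chord or
mark. Every configuration arises from $\bullet$ by expansions. Hence
$\langle A,B\rangle$ arises by expansions from the diagram with a single chord.
Geometrically, an expansion is a vertex cut.

\begin{lemma}\label{lem:real}
If $D$ arises from a single chord by one or more expansions, then $G(D)$ is the
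oriented graph of a simple $3$-polytope, and this polytope is obtained from a
tetrahedron by vertex cuts.
\end{lemma}

\begin{proof}
One expansion gives the chords $(1,3),(2,4)$, for which $G(D)$ is the oriented
graph of a tetrahedron. Now suppose that $P$ and $\varphi$ realize $G(D)$, and
that the point $v$ is to be expanded. Let $e$ and $f$ be the edges that join
$v$ to its predecessor and its successor on the cycle $1,2,\dots,2n,1$, and let
$g$ be the chord at~$v$. Choose points $a\in e$, $x\in g$, $b\in f$ whose
heights relative to $v$ are
\[
(2\varepsilon,\pm\varepsilon,-2\varepsilon),\qquad
(-\varepsilon,-2\varepsilon,-3\varepsilon),\qquad\text{or}\qquad
(3\varepsilon,2\varepsilon,\varepsilon),
\]
according to whether $v$ is an inner vertex, the source, or the sink. The sign
is dictated by the direction of~$g$. For small $\varepsilon>0$ the plane
through $a,x,b$ separates $v$ from all other vertices. Cutting along it
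replaces $v$ by a triangle with edges $a\to x\to b$ and $a\to b$, and the other
edges keep their directions. This is the network of the expanded diagram.
\end{proof}

\section{The Number of Monotone Paths}\label{sec:main}

The wedges that were conjectured to be optimal come from iterating
$A\mapsto[A,\bullet,\bullet]$, which maps $(p,q)$ to $(p+q,p)$. We use the
balanced configurations
\[
T_0:=\bullet,\qquad T_{j+1}:=[T_j,T_j,T_j]
\]
instead; see Figure~\ref{fig:T2}. We have $|T_j|=3^j$, and by \eqref{eq:rec}
the numbers $p(T_j)$ and $q(T_j)$ are the numbers $p_j$ and $q_j$
of~\eqref{eq:pq}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=9mm,y=9mm]
\draw (1,0)--(9,0);
\foreach \a/\b in {1/3,4/6,7/9} \draw (\a,0) to[bend left=60] (\b,0);
\draw (2,0) to[bend right=30] (8,0);
\draw[dotted,thick] (5,0)--(5,1.1);
\foreach \i in {1,...,9} \fill (\i,0) circle (2pt);
\end{tikzpicture}
\caption{The configuration $T_2$, with $p=9$ and $q=2$. The dotted line
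indicates the mark.}\label{fig:T2}
\end{figure}

Put $g_j:=q_j^2/p_j^3$. Then $p_{j+1}=p_j^3(1+g_j)$, and for $j\ge1$ we have
$g_{j+1}\le g_j/p_j^4\le g_j/16$. As usual for such recursions~\cite{AS}, we
take logarithms. We find that $p_j^{1/3^j}$ increases strictly to a finite
limit $\mu=\sqrt\lambda$, and that
\begin{equation}\label{eq:tail}
0\ <\ 3^j\ln\mu-\ln p_j\ =\ \sum_{i\ge j}3^{j-i-1}\ln(1+g_i)\ \le\ \tfrac12 g_j
\qquad(j\ge1).
\end{equation}
For $j=3$, where $g_3<10^{-6}$, this gives $\mu=1.276776\ldots$ and the value
of $\lambda$ stated above. With $\omega:=1/\mu$ we have
\begin{equation}\label{eq:num}
0.783<\omega<0.784,\qquad 0.480<\omega^3<0.481,\qquad 2\omega^9<0.223 .
\end{equation}

We associate with each configuration the normalized vector
\[
w(A)\ :=\ \omega^{|A|}\,\big(p(A),\,q(A),\,1\big),
\]
and we write $t_j=(\bp_j,\bq_j,\br_j):=w(T_j)$ and $\delta_j:=1-\bp_j$. Thus
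$t_0=(\omega,\omega,\omega)$, $t_1=(2\omega^3,\omega^3,\omega^3)$,
$t_2=(9\omega^9,2\omega^9,\omega^9)$, and
\begin{equation}\label{eq:t}
\bp_{j+1}=\bp_j^{\,3}+\bq_j^{\,2}\br_j,\qquad
\bq_{j+1}=\bp_j\bq_j\br_j,\qquad
\br_{j+1}=\br_j^{\,3}.
\end{equation}
Since $1\le q_j\le p_j<\mu^{3^j}$, we have $0<\br_j\le\bq_j\le\bp_j<1$. In
particular, $\bq_j$ and $\br_j$ decrease with~$j$.

\begin{lemma}\label{lem:delta}
For $j\ge1$ we have $\delta_j<0.04$, \ $\bq_j^{\,2}\br_j\le3\delta_j$, \
$\delta_{j+1}\le\delta_j/9$, \ and \ $2\delta_j<\bq_j^{\,2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:t}, $\bq_j^{\,2}\br_j<1-\bp_j^{\,3}\le3\delta_j$. By
\eqref{eq:tail}, $\delta_j\le-\ln\bp_j\le g_j/2$. We have $\delta_1<0.04$ by
\eqref{eq:num}. If $\delta_j<0.04$, then
\[
\delta_{j+1}\ \le\ \frac{g_j}{32}\ =\ \frac{\bq_j^{\,2}\br_j}{32\,\bp_j^{\,3}}
\ \le\ \frac{3\delta_j}{32\cdot0.96^3}\ \le\ \frac{\delta_j}{9},
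\]
so the first and the third claim follow by induction. Finally,
$2\delta_j\le g_j\le\bq_j^{\,2}\cdot0.481/0.96^3<\bq_j^{\,2}$.
\end{proof}

\subsection{Lower Bounds}

\begin{theorem}\label{thm:lower}
We have $M(n)>0.55\,\lambda^n$ for all $n\ge2$, and $M(n)>\lambda^n$ if $n\ge3$
is a power of~$3$.
\end{theorem}

\begin{proof}
Write $2n=\sum_jd_j3^j$ with digits $d_j\in\{0,1,2\}$. The sum $k=\sum_jd_j$ is
even. As a backbone, take any diagram on $k$ points that arises from a single
chord by expansions. Expand its points further into configurations, using $d_j$
copies of $T_j$ for each~$j$. The resulting diagram $D$ has $2n$ points, and by
Lemma~\ref{lem:real} it comes from a simple $3$-polytope. If we count only the
sets that avoid the chords of the backbone, then Lemma~\ref{lem:delta} gives
\[
Z(D)\ \ge\ \prod_jp_j^{d_j}\ \ge\ \mu^{2n}\prod_{j\ge0}\bp_j^{\,2}
\ \ge\ \lambda^n\cdot0.783^2\cdot\big(1-0.04\cdot\tfrac98\big)^2
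\ >\ 0.55\,\lambda^n .
\]
For $n=3^j$ we take $D=\langle T_j,T_j\rangle$. By \eqref{eq:join} and
Lemma~\ref{lem:delta},
\[
Z(D)\ =\ \lambda^n(\bp_j^{\,2}+\bq_j^{\,2})
\ \ge\ \lambda^n(1-2\delta_j+\bq_j^{\,2})\ >\ \lambda^n. \qedhere
\]
\end{proof}

Hence the Fibonacci conjecture fails for all sufficiently large~$n$. The
diagram $\langle T_1,T_1\rangle$ describes a triangular prism, so
$\langle T_3,T_3\rangle$ is the example from the introduction:
\[
M(27)\ \ge\ 733^2+18^2+1\ =\ 537614\ >\ 514230\ =\ F_{29}+1 .
\]
For a slightly smaller example, note that $B=[T_2,T_1,T_2]$ has $p(B)=166$ and
$q(B)=9$. The diagram $\langle T_3,B\rangle$ then yields
$M(24)\ge121841>121394=F_{26}+1$.

\subsection{Extremal Networks}

Next we show that vertex cuts produce an optimal polytope for every~$n$.

\begin{theorem}\label{thm:exact}
For $n\ge2$,
\[
M(n)\ =\ 1+\max\big\{\,p(A)+q(A)\ :\ A\text{ a configuration with }|A|=2n-1\,\big\},
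\]
and $\pi(G)\le M(n)$ for every $3$-edge-connected cubic network $G$ with $2n$
vertices.
\end{theorem}

By Lemma~\ref{lem:real} and~\eqref{eq:join}, the right-hand side is attained by
a simple $3$-polytope. So the theorem follows from the two lemmas below. The
first of them sharpens a result of Cl\'ement \& Guyer \cite[Theorem~1.2]{CG},
who showed that some optimal network has a directed Hamiltonian path. The
ordering of the nodes and the exchange in Step~1 of our proof are taken from
their argument.

\begin{lemma}\label{lem:diagram}
For every $3$-edge-connected cubic network $G$ with $2n\ge4$ vertices there is
a connected diagram $D$ with $n$ chords such that $\pi(G)\le Z(D)+1$.
\end{lemma}

\begin{proof}
Besides its source and its sink, $G$ has $n-1$ vertices of out-degree~$1$ and
$n-1$ vertices of out-degree~$2$. Contract the incoming edge of each vertex of
out-degree~$2$. This gives a network $H$ with $n+1$ \emph{nodes} and
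$\pi(H)=\pi(G)$. Each node stands for a tree in~$G$, whose \emph{root} is the
source, the sink, or a vertex of out-degree~$1$. The sink of $H$ has
in-degree~$3$, and the inner nodes have in-degree~$2$.

Let $x(i)$ be the number of paths in $H$ from the source to the node~$i$, and
let $y(i)$ be the number of paths from $i$ to the sink. Since $x$ increases
strictly along the edges, we can number the nodes $0,\dots,n$ such that
$x(0)\le\dots\le x(n)$, and then $a<b$ for every edge $(a,b)$. We say that
$(a,b)$ \emph{passes over} the nodes strictly between $a$ and~$b$. A pair of
nodes $c<d$ is \emph{isolated} if every edge $(a,b)$ satisfies
\begin{equation}\label{eq:iso}
c\le a<d\quad\Longleftrightarrow\quad c<b\le d .
\end{equation}
The $3$-edge-connectivity of $G$ has two consequences.
\begin{itemize}
\item[(H1)] At least two edges pass over each inner node.
\item[(H2)] No pair of inner nodes is isolated.
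\end{itemize}
For (H1), consider the trees $0,\dots,i-1$ together with the root of tree~$i$.
The cut of $G$ around this set consists of the edge that leaves this root and
of the edges that pass over~$i$. For (H2), let $c<d$ be isolated inner nodes.
Consider the trees $c,\dots,d-1$, without the root of tree $c$ but with the
root of tree~$d$. The cut around this set consists only of the two edges that
leave these two roots, which is impossible.

We modify $H$ by \emph{exchanges}: for $a<a'<b<b'$, the edges $(a,b)$ and
$(a',b')$ are replaced by $(a,b')$ and $(a',b)$. An exchange preserves all
degrees and the number of edges that pass over each node, so it preserves~(H1).
Each path from $0$ to $n$ uses exactly one edge from $\{0,\dots,b-1\}$ to
$\{b,\dots,n\}$. Hence $\pi(H)$ changes by
\begin{equation}\label{eq:gain}
\big(x(a')-x(a)\big)\,\big(y(b)-y(b')\big).
\end{equation}
Suppose that a pair $c<d$ becomes isolated through the exchange. Then both
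sides of \eqref{eq:iso} are true for one of the new edges and false for the
other, since otherwise the old edges would have satisfied \eqref{eq:iso} as
well. If they are true for $(a,b')$, then they are true for $(a',b)$. So they
are true for $(a',b)$ and false for $(a,b')$, which means that
\begin{equation}\label{eq:new}
a<c\le a'\qquad\text{and}\qquad b\le d<b' .
\end{equation}

\paragraph{Step 1:} Creating the path $0\to1\to\dots\to n$.\\
Process the nodes in the order $i=n,n-1,\dots,1$. If there is no edge
$(i-1,i)$, let $(h,i)$ be the edge into $i$ with the largest tail, choose an
edge $(i-1,k)$, and exchange these two. Earlier exchanges affected only edges
with heads larger than~$i$, so $x(h)\le x(i-1)$ still holds. Also
$y(i)\ge y(k)$, because the path $i\to i+1\to\dots\to k$ is already present.
Thus \eqref{eq:gain} is non-negative. Another edge into $i$ has its tail at
most~$h$. It violates \eqref{eq:iso} for every pair as in~\eqref{eq:new}, so
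(H2) is preserved.

\paragraph{Step 2:} Creating an edge $(0,n)$.\\
From now on the path ensures that $x$ is non-decreasing and $y$ is
non-increasing, so \eqref{eq:gain} is always non-negative. Let $(0,b)$ be the
edge out of $0$ with the largest head, and suppose that $b<n$. By (H1) we can
choose an edge $(a',b')$ that passes over~$b$, and we take one with $a'$
minimal. Then $a'>0$. Exchange these two edges, neither of which belongs to the
path.

Suppose that a pair $c<d$ of inner nodes becomes isolated. By (H1), some edge
other than the new edge $(0,b')$ passes over~$d$, and by \eqref{eq:iso} its
tail is smaller than~$c$. In view of \eqref{eq:new}, this is an old edge that
passes over $b$ and has a tail smaller than~$a'$, a contradiction. So (H2) is
preserved. The exchange increases~$b$, and we repeat it until $b=n$.

\paragraph{Step 3:} Reading off the diagram.\\
Set aside the $n$ edges of the path and one edge $(0,n)$. There remain $n$
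edges, which we call \emph{jumps}; one of them enters each of the nodes
$1,\dots,n$. We arrange their $2n$ ends in a row. For $i=0,\dots,n$ in turn,
list the head of the jump into $i$ (if $i>0$), and then the tails of the jumps
out of~$i$, in the order of increasing heads. The jumps are now the chords of a
diagram~$D$. A set of jumps lies on a common path if and only if its chords are
pairwise disjoint. Hence $\pi(H)=Z(D)+1$.

Let $K$ be a non-empty closed interval of~$D$. Its first point is a tail at
some node~$c$, and its last point is a head at some node $d>c$. An earlier tail
at $c$ would have its partner between the first point of $K$ and the partner of
that point, hence in~$K$. So there is no such tail, and $K$ consists of all
tails at $c,\dots,d-1$ and all heads at $c+1,\dots,d$. Therefore all jumps
satisfy~\eqref{eq:iso}, as do the edges of the path.

If $0<c<d<n$, then so does $(0,n)$, which contradicts~(H2). If $0=c<d<n$, then
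by (H1) some jump passes over~$d$, and it violates~\eqref{eq:iso}. If
$0<c<d=n$, the same holds for a jump that passes over~$c$. Thus $c=0$ and
$d=n$, so $K$ contains all points, and $D$ is connected.
\end{proof}

\begin{lemma}\label{lem:tree}
Among the connected diagrams with $n$ chords, the maximum of $Z$ is attained by
a diagram of the form $\langle A,\bullet\rangle$.
\end{lemma}

\begin{proof}
Choose a connected diagram $D$ that maximizes $Z$ and, subject to this, the sum
of the squared lengths of the chords. Let $(a,c)$ and $(b,d)$ be two
\emph{crossing} chords, that is, $a<b<c<d$. Replace them by $(a,b),(c,d)$ to
get a diagram~$D'$, and by $(a,d),(b,c)$ to get a diagram~$D''$.

The two new chords of $D'$ are disjoint, and each lies within one of the old
ones, so $Z(D')>Z(D)$. Let $L(z)$ and $R(z)$ count the sets of pairwise
disjoint chords of $D$ that lie entirely to the left and to the right,
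respectively, of the point~$z$. Then
\begin{align*}
Z(D'')-Z(D)\ &=\ L(a)R(d)+L(b)R(c)-L(a)R(c)-L(b)R(d)\\
&=\ \big(L(b)-L(a)\big)\big(R(c)-R(d)\big)\ \ge\ 0,
\end{align*}
and the sum of the squared lengths grows by $2(b-a)(d-c)$. So neither $D'$ nor
$D''$ is connected.

Now place the points on a circle. A non-empty proper closed interval of $D'$ is
not closed in~$D$, so it contains exactly one of the pairs $\{a,b\}$ and
$\{c,d\}$. Thus we can cut the circle between $b$ and $c$ and between $d$ and
$a$ without separating the ends of any other chord. In the same way, $D''$
provides cuts between $a$ and $b$ and between $c$ and~$d$. We have shown:
\begin{itemize}
\item[($*$)] For any two crossing chords of $D$, the circle splits into four
arcs, each containing one of their four ends, such that every other chord has
both ends in the same arc.
\end{itemize}

Let $J$ be an interval that contains exactly one point $x$ whose partner $x'$
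is not in~$J$. We claim that $J$, with the mark~$x$, is a configuration, and we
use induction on~$|J|$. Let $|J|>1$. Some chord $(a,c)$ within $J$ has $a<x<c$,
since otherwise the parts of $J$ on either side of $x$ would be closed. Choose
it with $a$ minimal. It crosses the chord of~$x$. Let $X$ be the arc of $x$
given by~($*$). Then $X$ lies strictly between $a$ and~$c$, and $x$ is its only
point with a partner outside~$X$. Let $J_1$ and $J_2$ be the parts of $J$ to
the left and to the right of~$X$.

Suppose that a chord other than $(a,c)$ joins $J_1$ to~$J_2$. By the choice
of~$a$, its left end lies between $a$ and~$X$, hence in the arc of~$a$. Going
around the circle from~$X$, we pass through all of $J_2$ before we reach~$x'$.
So the right end lies in the arc of $c$ or of~$x'$, which contradicts~($*$).
Hence $a$ is the only point of $J_1$ with a partner outside~$J_1$, and the same
holds for $c$ and~$J_2$. By induction, $J_1$, $X$ and $J_2$ are configurations,
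and therefore so is~$J$.

The lemma follows by taking $J=\{1,\dots,2n-1\}$.
\end{proof}

\subsection{Upper Bounds}

\begin{theorem}\label{thm:upper}
Every connected diagram $D$ with $n$ chords satisfies $Z(D)\le2\lambda^{n-1}$.
Consequently, $M(n)\le2\lambda^{n-1}+1$ for all $n\ge2$.
\end{theorem}

\begin{proof}
Call a linear function $\ell(z)=\alpha z_1+\beta z_2+\gamma z_3$
\emph{admissible} if $\alpha,\beta,\gamma\ge0$. We prove that
\begin{equation}\label{eq:generic}
\ell\big(w(A)\big)\ \le\ \sup_{j\ge0}\ \ell(t_j)
\end{equation}
for all configurations $A$ and all admissible~$\ell$. This implies the theorem.
Indeed, for $\ell(z)=z_1+z_2$ we have $\ell(t_0)=2\omega>1.56$, while
$\ell(t_j)<1.481$ for $j\ge1$. So $p(A)+q(A)\le2\mu^{|A|-1}$, which equals
$2\lambda^{n-1}$ for $|A|=2n-1$. Now apply Lemmas~\ref{lem:diagram}
and~\ref{lem:tree}.

We prove \eqref{eq:generic} by induction on~$|A|$, for all admissible $\ell$
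simultaneously. It holds for $A=\bullet$, since $w(\bullet)=t_0$.
By~\eqref{eq:rec} we have $w([A,X,B])=\Phi(w(A),w(X),w(B))$, where
\[
\Phi(a,x,b)\ :=\ \big(a_1x_1b_1+a_2x_3b_2,\ \ a_1x_2b_3,\ \ a_3x_3b_3\big).
\]
If two of the three arguments are fixed non-negative vectors, then
$\ell\circ\Phi$ is an admissible function of the third. So we may apply the
induction hypothesis to $A$, $X$ and $B$ in turn, and we get
\[
\ell\big(w([A,X,B])\big)\ \le\ \sup_{i,j,k}\ \ell\big(\Phi(t_i,t_j,t_k)\big).
\]
Fix $i,j,k$, let $m$ be the smallest of them, and put
\[
z\ :=\ \Phi(t_i,t_j,t_k)\ =\
\big(\bp_i\bp_j\bp_k+\bq_i\br_j\bq_k,\ \ \bp_i\bq_j\br_k,\ \ \br_i\br_j\br_k\big).
\]
It suffices to show that $z$ is at most, in each coordinate, some convex
combination of $t_m$ and~$t_{m+1}$.

\paragraph{Case 1:} $i=j=k$.\\
Then $z=t_{m+1}$.

\paragraph{Case 2:} $m\ge1$, and the indices are not all equal.\\
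Write $(\bp,\bq,\br)=t_m$ and $\delta=\delta_m$, and note that $\br<0.481$.
Clearly $z_2\le\bq\br$ and $z_3\le\br^3$. By~\eqref{eq:t}, every index $h>m$
satisfies $\bq_h\le\bq\br$ and $\br_h\le\br^3$. So each index that exceeds $m$
contributes an extra factor of at most $\br$ to the product $\bq_i\br_j\bq_k$,
as compared with $\bq^2\br$. Recall from Lemma~\ref{lem:delta} that
$\bq^2\br\le3\delta$.

\paragraph{Case 2.a:} Exactly one index equals $m$.\\
Then
\[
z_1\ \le\ \bp+3\delta\br^2\ =\ 1-\delta\,(1-3\br^2)\ \le\ 1-0.3\,\delta .
\]

\paragraph{Case 2.b:} Exactly two indices equal $m$.\\
Then
\[
z_1\ \le\ \bp^2+3\delta\br\ =\ 1-\delta\,(2-\delta-3\br)\ \le\ 1-0.5\,\delta .
\]

In both subcases $z\le\frac15t_m+\frac45t_{m+1}$. Indeed, by
Lemma~\ref{lem:delta} and~\eqref{eq:t}, the first coordinate of this vector is
at least $1-\frac15\delta-\frac4{45}\delta\ge1-0.3\,\delta$. Its second
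coordinate is $\bq\br\,\big(\frac1{5\br}+\frac45\bp\big)\ge\bq\br$, and its
third coordinate is at least~$\br^3$.

\paragraph{Case 3:} $m=0$, and the indices are not all equal.\\
There are four subcases, which we list in a table. The order of the indices is
irrelevant for the bounds.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|c|}
indices & bound on $z_1$ & on $z_2$ & on $z_3$ & $z$ is at most\\
\hline
$0,\ 1,\ 1$ & $5\omega^7<0.907$ & $\omega^4<0.378$ & $\omega^3$ & $t_1$\\
$0,\ {\ge}1,\ {\ge}2$ & $\omega+0.223\,\omega^4<0.869$ & $\omega^4<0.378$ & $\omega^3$ & $t_1$\\
$0,\ 0,\ 1$ & $3\omega^5<0.887$ & $2\omega^5<0.592$ & $\omega^5$ & $\frac25t_0+\frac35t_1$\\
$0,\ 0,\ {\ge}2$ & $1.223\,\omega^2<0.752$ & $\omega^2$ & $\omega^3$ & $t_0$\\
\hline
\end{tabular}
\end{center}
In the first row the configuration $[T_i,T_j,T_k]$ has seven points and $p=5$.
In the third row it has five points, $p=3$, and $q\le2$. The remaining entries
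follow from $\bp_0=\omega$ and $\bp_h<1$, together with the fact that $\bq_h$
and $\br_h$ are at most $\omega$, $\omega^3$ and $0.223$ for $h=0$, $h\ge1$ and
$h\ge2$, respectively. For the last column, \eqref{eq:num} gives
$t_1\ge(0.96,\,0.48,\,\omega^3)$ and
$\frac25t_0+\frac35t_1\ge(0.889,\,0.601,\,0.601)$.

\medskip
All triples $(i,j,k)$ are now covered. This proves \eqref{eq:generic}, and with
it the theorem.
\end{proof}

\medskip
\noindent{\bf Discussion.}
(1) No single configuration attains the rate~$\mu$. Indeed,
\eqref{eq:generic} with $\ell(z)=z_1$ gives
$p(A)^3<p([A,A,A])\le\mu^{3|A|}$, so $p(A)^{1/|A|}<\mu$ for every~$A$. The case
analysis is finite nevertheless, because all levels $m\ge1$ obey the same
estimates.

(2) The Fibonacci rate is already beaten by~$T_2$, since
$9^{2/9}=1.629\ldots$ But $\lambda$ exceeds the golden ratio by less than one
percent, and for small $n$ the wedge has the better constant factor. For $n=9$
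it has $90$ monotone paths, against $86$ for $\langle T_2,T_2\rangle$. We have
not determined the smallest $n$ for which the conjecture fails; it is at
most~$24$.

(3) Theorem~\ref{thm:exact} does not provide a closed formula. We do not know
whether $M(3^j)=p_j^2+q_j^2+1$ holds for all $j\ge3$. Our two bounds differ by
a factor of less than $1.23$ for these values of~$n$.

\section{Other Classes of Graphs}\label{sec:other}

Cl\'ement \& Guyer~\cite{CG} asked for the maximum of $\pi(G)$ over the cubic
networks with $2n$ vertices under each connectivity assumption. If parallel
edges are allowed and $3$-edge-connectivity is not required, they found the
answer, which is of order~$2^n$. For the three remaining classes they made
conjectures.

\subsection{Three-Edge-Connected Graphs}

Here the conjectured maximum is again $F_{n+2}+1$ \cite[Conjecture~1.3]{CG}.
Theorems~\ref{thm:lower}, \ref{thm:exact} and~\ref{thm:upper} refute this, and
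they show that nothing is gained by giving up planarity.

\begin{proposition}
For $n\ge2$, the maximum of $\pi(G)$ over the $3$-edge-connected cubic networks
with $2n$ vertices is $M(n)=\Theta(\lambda^n)$.
\end{proposition}

\subsection{Two-Edge-Connected Graphs}

From now on all networks are cubic and have no parallel edges. We use the
following form of \cite[Theorem~1.2]{CG}, which is stated and proved in
Section~2 of that paper. For every such network there is another one, with the
same number of vertices and at least as many source-to-sink paths, that has a
directed Hamiltonian path; it is $2$-edge-connected if the original network is.
So we may assume that $G$ contains the path $1\to2\to\dots\to2n$, and we refer
to the other edges as chords. A closed interval of inner vertices is then a
diagram without \emph{short} chords $(a,a+1)$.

Put $\rho:=\sqrt3$. The numbers $\lfloor2\lambda^{m-1}\rfloor$ for $m=2,3$ are
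$3$ and~$5$. Moreover $2\lambda^3<9$ and $\lambda<\rho$, so
\begin{equation}\label{eq:rho}
\lfloor2\lambda^{m-1}\rfloor\ \le\ \rho^m\qquad(m\ge2).
\end{equation}

\begin{lemma}\label{lem:short}
A diagram $D$ with $m$ chords, none of them short, satisfies $Z(D)\le\rho^m$.
\end{lemma}

\begin{proof}
We use induction on $m\ge2$. If $D$ is connected, apply Theorem~\ref{thm:upper}
and~\eqref{eq:rho}. Otherwise let $W$ be a maximal proper closed interval, and
let $D'$ arise from $D$ by deleting~$W$. If $D'$ has no short chord, then
$Z(D)\le Z(W)Z(D')\le\rho^m$. If it has one, then this chord joins the two
neighbors of~$W$, and by maximality it is all of~$D'$. In this case $m\ge3$ and
$Z(D)=Z(W)+1\le\rho^{m-1}+1\le\rho^m$.
\end{proof}

The next bound is the one conjectured in \cite[Table~1]{CG}. For even $n$ it is
attained by $G(D)$, where $D$ is a row of $n/2$ pairs of crossing chords.

\begin{proposition}\label{prop:two}
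A $2$-edge-connected cubic network $G$ with $2n$ vertices and without parallel
edges satisfies $\pi(G)\le3^{n/2}+1$.
\end{proposition}

\begin{proof}
We use induction on $n\ge2$. If $G$ is $3$-edge-connected, apply
Theorems~\ref{thm:exact} and~\ref{thm:upper} and~\eqref{eq:rho}. Otherwise the
Hamiltonian path crosses some $2$-edge cut once or twice. So one side of this
cut is an initial segment or a closed interval of inner vertices.

Call an initial segment a \emph{front} if exactly two edges leave it, and at
least two edges leave each shorter initial segment. A front has an even number
$2k\ge4$ of vertices, and the two edges have tails $2k$ and $u<2k$. Let $a_1$
and $a_2$ count the paths from the source to $2k$ and to~$u$, so that
$a_1\ge a_2\ge1$. Put $a=(a_1,a_2)^T$ and
$S=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. There are three
possibilities.
\begin{itemize}
\item The vertices $u$ and $2k$ are not adjacent. Replacing the two leaving
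edges by an edge $(u,2k)$ turns the front into a smaller network of the same
kind, so $a_1+a_2\le\rho^k+1$.
\item They are adjacent, and $u=1$. Then $\{2,\dots,2k-1\}$ is closed and
$k\ge3$. By Lemma~\ref{lem:short}, $a_1+a_2\le\rho^{k-1}+2\le\rho^k+1$.
\item They are adjacent, and $u>1$. Then $u=2k-1$, and $\{1,\dots,2k-2\}$ is a
front whose vector $a'$ satisfies $a=Sa'$.
\end{itemize}
After $r\ge0$ occurrences of the third possibility we reach one of the first
two, with a vector whose coordinates are at least $1$ and sum to at most
$\kappa+1$, where $\kappa=\rho^{k-r}\ge3$. Multiplication by $S$ preserves the
condition $c_1\ge c_2\ge0$ on a row vector~$c$. Hence
\begin{equation}\label{eq:front}
c\,a\ \le\ c\,S^r(\kappa,1)^T\qquad\text{whenever }c_1\ge c_2\ge0 .
\end{equation}

Suppose first that $G$ has a front. Its complement is a front of the reversed
network, with a vector $b$ and parameters $r',\kappa'$. Applying
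\eqref{eq:front} twice, we get $\pi(G)=b^Ta\le f_{r+r'}$, where
$f_h:=(\kappa',1)S^h(\kappa,1)^T$. We have $f_0=\kappa\kappa'+1$,
$f_1\le\frac53\kappa\kappa'$, $f_2\le\frac{25}9\kappa\kappa'$, and
$f_{h+2}=f_{h+1}+f_h$. Since $\frac53<\rho$ and $\rho+1<\rho^2$, it follows that
$f_h\le\rho^h\kappa\kappa'$ for $h\ge1$. Thus $\pi(G)\le\rho^n+1$.

Now suppose that $G$ has no front. Let $W$ be a maximal closed interval of
inner vertices, with $m$ chords. Its two neighbors are not adjacent. For
otherwise, by maximality, one of them would be the source or the sink, and $G$
would have a front or two parallel edges. Delete $W$ and join its neighbors by
an edge~$e$. This gives a smaller network $G'$ of the same kind, in which at
most $\pi(G')-1$ paths use~$e$. By Lemma~\ref{lem:short},
\[
\pi(G)-1\ \le\ Z(W)\,\big(\pi(G')-1\big)\ \le\ \rho^m\rho^{n-m}. \qedhere
\]
\end{proof}

\subsection{Connected Graphs}

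If bridges are allowed, the maximum conjectured in \cite[Table~1]{CG} is
$16\rho^{n-5}=48\rho^{n-7}$. This is slightly too small.

\begin{proposition}
For $n\ge6$, a cubic network $G$ with $2n$ vertices and without parallel edges
satisfies $\pi(G)\le49\cdot3^{(n-7)/2}$. Equality is attained for every odd
$n\ge7$.
\end{proposition}

\begin{proof}
If $G$ has no bridge, use Proposition~\ref{prop:two} and the inequality
$\rho^n+1\le49\rho^{n-7}$, which holds for $n\ge6$. Otherwise, the tail of the
first bridge on the Hamiltonian path is preceded by a front, with $2k$ vertices
say. By~\eqref{eq:front}, the number of paths from the source to this bridge is
at most $e_r:=(1,1)S^r(\kappa,1)^T$. We have $e_0\le\frac43\kappa$,
$e_1\le\frac73\kappa$, and $e_{r+2}=e_{r+1}+e_r$. Hence
$e_r\le7\rho^{r-3}\kappa=7\rho^{k-3}$. In the same way, if $2k'+1$ vertices
follow the last bridge, then at most $7\rho^{k'-3}$ paths lead from there to
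the sink. Between the two bridges lies a closed interval, possibly empty, with
$n-k-k'-1$ chords. Lemma~\ref{lem:short} now yields $\pi(G)\le49\rho^{n-7}$.

For equality, start with the path $1\to\dots\to7$ and the chords $(1,3)$,
$(1,4)$, $(2,6)$, $(5,7)$. There are $7$ paths from $1$ to~$7$. Continue with
$(n-7)/2$ pairs of crossing chords, and end with the mirror image of the first
seven vertices.
\end{proof}

\end{document}
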